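# A short proof of the Long–Milans–Munaro theorem on longest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Long, Milans and Munaro proved that in a sufficiently large $k$-connected graph with independence number at most $k+2$, every vertex of maximum degree lies on every longest path. We give a short elementary proof. It needs no assumption on the order, and it also covers vertices of degree $\Delta-1$. We then give short, complete proofs of their results on forbidden induced subgraphs with at most four vertices and on graphs with independence number at most four.

## 1. Introduction

Graphs are finite and simple. A vertex is *Gallai* if it lies on every longest path. A graph is *$F$-free* if it has no induced copy of $F$. A *linear forest* is a disjoint union of paths. We write $\alpha$ for the independence number, and $\Delta$ and $\delta$ for the maximum and minimum degree.

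### Known results

Chvátal and Erdős [3] proved that a $k$-connected graph with $\alpha\le k+1$ has a Hamiltonian path. Long, Milans and Munaro [6] treated the next case:

> If $G$ is $k$-connected, $\alpha(G)\le k+2$ and $|V(G)|>k(k+2)(2k+3)$, then every vertex of maximum degree is Gallai.

By a separate argument they removed the order assumption for $k\le2$, and for $k=1$ they also covered degree $\Delta-1$. Their proof is the only one I know of for general $k$.

They also established Theorems 2 and 3 below. For Theorem 2 they cite Golan and Shan [4] in the case $2P_2$ and Cerioli and Lima [2] in the case $P_4$, leaving the degree statement for $P_4$ as an exercise.

There are two related recent results, neither of which is used here. Building on Theorem 2, Tang [8] showed that $P_3+2P_1$ is the only larger graph with property (ii) of that theorem. Liu, Yang and Zeng [5] proved that $\alpha(G-P)\le\alpha(G)-k-1$ for every non-spanning longest path $P$ of a $k$-connected graph.

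### What is new

The main contribution is a short proof of the theorem quoted above, in a stronger form.

**Theorem 1.** *Let $k\ge1$, and let $G$ be a $k$-connected graph with $\alpha(G)\le k+2$. Then every vertex of degree at least $\Delta(G)-1$ is Gallai.*

The degree bound is sharp for every $k$: in $K_{k,k+2}$, the vertices of degree $k=\Delta-2$ are not Gallai. Theorem 1 also shows that such a graph has a Hamiltonian path whenever $\Delta-\delta\le1$. For general $k$, this was obtained in [6] for large regular graphs.

For the other two theorems of [6], the statements are not new, but the proofs are shorter.

**Theorem 2.** *For a graph $F$ on at most four vertices, the following are equivalent.*

- (i) *$F$ is a linear forest.*
- (ii) *In every connected $F$-free graph, every vertex of maximum degree is Gallai.*
- (iii) *Every connected $F$-free graph has a Gallai vertex.*

**Theorem 3.** *Every connected graph with $\alpha\le4$ has a Gallai vertex.*

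### Method and credit

As in [6], we cut a longest path at the neighbours of a component $H$ outside it, and show that one of these neighbours has larger degree than every vertex of $H$. The proof in [6] uses five preparatory lemmas, a rank function, Hall's theorem, a series of estimates requiring $|H|>2k(k+1)$, the Kőnig–Egerváry theorem, and a count of three families of edges.

The new idea is to study only the *first* piece of the path, but to do so for *all* paths on the same vertex set. The first piece is easy to understand, and a rotation in the sense of Pósa [7] brings any inner piece to the front. It then suffices to count the neighbours of one vertex. The only other tool is the exchange argument of Chvátal and Erdős, proved in Section 2.

The structure to aim for was suggested by a theorem of Bigalke and Jung [1]: a 1-tough graph with connectivity $\kappa\ge3$ and $\alpha\le\kappa+1$ is Hamiltonian or is the Petersen graph. We do not use that theorem.

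## 2. Notation and a standard lemma

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Paths have a direction, and $P[v,w]$ is the subpath of $P$ traversed from $v$ to $w$, possibly backwards. We identify subgraphs with their vertex sets when convenient.

Let $G$ be connected, let $P$ be a longest path, and let $u$ be a vertex not on $P$. Let $H$ be the component of $G-P$ containing $u$, and put
$$S=N(H)\subseteq V(P),\qquad r=|S|\ge1,\qquad t=|H|.$$
Then
$$d(u)\le t+r-1. \tag{1}$$

The set $S$ contains neither an end of $P$ nor two consecutive vertices of $P$, since otherwise $P$ could be lengthened through $H$. Hence
$$P=W_0\,s_1\,W_1\,s_2\cdots s_r\,W_r,$$
where $S=\{s_1,\dots,s_r\}$ and the *segments* $W_i$ are nonempty paths. No edge joins $H$ to a segment. Let $a_i$ and $b_i$ be the first and last vertices of $W_i$; they may coincide.

**Lemma 4.**

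- (a) *If $i<j$, and $v$ is an end of a path with the same vertex set as $P[a_0,b_i]$, then $v$ is not adjacent to $b_j$.*
- (b) *The sets $\{a_0,\dots,a_r\}$ and $\{b_0,\dots,b_r\}$ are independent. Hence $r+1+\alpha(H)\le\alpha(G)$.*
- (c) *A path in $H$ ending at a neighbour of $s_1$ has at most $|W_0|$ vertices. In particular, $|W_0|\ge t$ if $H$ is a clique.*

*Proof.* (a) Suppose $vb_j$ is an edge. Follow the given path to $v$, then follow $P[b_j,s_{i+1}]$, and enter $H$. If $j<r$, continue through $H$ to $s_{j+1}$ and follow $P[s_{j+1},b_r]$. The resulting path contains all of $P$ and a vertex of $H$, a contradiction.

(b) Apply (a) with $v=b_i$, to $P$ and to its reverse. Any independent set of $H$ can be added to either set.

(c) Such a path can replace $W_0$ in $P$. ∎

## 3. Proof of Theorem 1

Suppose a longest path $P$ misses a vertex $u$, and use the notation of Section 2. We show that $d(s_1)\ge d(u)+2$, which proves the theorem.

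Since $S$ separates $H$ from $a_0$, we have $r\ge k$. By Lemma 4(b), $r=k$ and $H$ is a clique.

Call any path with vertex set $V(P)$ a *route*. Every route is a longest path with the same $H$ and $S$. So whatever we prove for $P$ holds for every route, with respect to its own segments. The key fact is:

> $(*)$ For every route, each vertex of $V(P)\setminus S$ is equal or adjacent to the last vertex of some segment of that route.

Otherwise that vertex, the $k+1$ last vertices and $u$ would form an independent set of size $k+3$.

**Claim 1.** *$W_0$ is a clique.*

By Lemma 4(a), $a_0$ is adjacent to none of $b_1,\dots,b_k$. By $(*)$, it is therefore equal or adjacent to $b_0$. So $W_0$ has at most two vertices or closes into a cycle, and each of its vertices is an end of a path spanning $W_0$. By Lemma 4(a) again, no vertex of $W_0$ is adjacent to any of $b_1,\dots,b_k$. Two nonadjacent vertices of $W_0$ would now form an independent set of size $k+3$ with $b_1,\dots,b_k,u$. This proves the claim.

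Let $X$ be the set of vertices $x\in W_0$ such that reordering $W_0$ alone can turn $P$ into a route starting at $x$. By Claim 1, $X$ contains $a_0$ and all of $W_0\setminus\{b_0\}$. It also contains $b_0$ if $s_1$ has a neighbour in $W_0\setminus\{b_0\}$.

Call a vertex of a segment $W$ *closed* if all its neighbours lie in $W\cup S$.

**Claim 2.** *Every vertex of $X$ is closed.*

After reordering $W_0$, it suffices to consider $a_0$. All its neighbours lie on $P$, since $P$ is longest. Suppose it has a neighbour $w\in W_j$ with $j\ge1$. By Lemma 4(b), $w\ne a_j$, so the predecessor $w^-$ of $w$ also lies in $W_j$. The segments of the route $P[w^-,a_0]\,P[w,b_k]$ end at
$$a_j,\dots,a_1,\ b_j,\dots,b_k.$$
The vertex $a_0$ is none of these, and by Lemma 4(a) and (b) it is adjacent to none of them. This contradicts $(*)$.

**Claim 3.** *Each of $s_2,\dots,s_k$ has a neighbour in $X$.*

If $b_0\in X$, then Claim 2 gives $N(X)\subseteq\{s_1,s_2,\dots,s_k\}$. If $b_0\notin X$, then $s_1$ has no neighbour in $X$, so Claim 2 gives $N(X)\subseteq\{b_0,s_2,\dots,s_k\}$. Since $N(X)$ separates $X$ from $u$, it has at least $k$ vertices. So equality holds in either case.

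**Claim 4.** *If $0<j<k$, then $|W_j|\ge t$ and $N(W_j)=S$.*

By Claim 3 we may reorder $W_0$ so that $a_0$ is adjacent to $s_{j+1}$. Then $P[b_j,a_0]\,P[s_{j+1},b_k]$ is a route whose first segment is $W_j$, traversed from $b_j$ to $a_j$. For this route, Lemma 4(c) gives $|W_j|\ge t$, and Claim 2 shows that $b_j$ and all interior vertices of $W_j$ are closed. The same argument for the reverse of $P$ shows that $a_j$ is closed. Thus $N(W_j)\subseteq S$, and $k$-connectivity gives equality.

**The degree of $s_1$.** Consider the $k+2$ disjoint sets $W_0,\dots,W_k,H$. Each has at least $t$ vertices, by Claim 4 and by Lemma 4(c) for $P$ and its reverse.

Each also contains a neighbour of $s_1$. This is clear for $W_0$, $W_1$ and $H$. For the inner segments it follows from Claim 4. For $W_k$ with $k\ge2$, it follows from Claim 3 for the reverse of $P$.

Suppose that each of these sets also contains a non-neighbour of $s_1$, say $w_0,\dots,w_k,h$ respectively. Then $w_0\ne b_0$, so $w_0,\dots,w_{k-1}$ are closed by Claims 2 and 4. Hence $\{s_1,w_0,\dots,w_k,h\}$ is an independent set of size $k+3$, a contradiction.

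So $s_1$ is adjacent to all of one set and to at least one vertex of each of the other $k+1$. By (1),
$$d(s_1)\ge t+k+1\ge d(u)+2. \qquad ∎$$

## 4. Proof of Theorem 2

Clearly (ii) implies (iii).

### (i) implies (ii)

Adding isolated vertices to $F$ only enlarges the class of $F$-free graphs, so we may assume that $F$ has four vertices. The case $F=4P_1$ follows from Theorem 1 with $k=1$.

In the other four cases, suppose a longest path misses a vertex $u$. Use the notation of Section 2, and let $A$ be the independent set $\{a_0,\dots,a_r\}$. By (1), it suffices to find a vertex of degree at least $t+r$. The first case follows [6], and the second shortens the argument given there.

**$F=P_2+2P_1$.** An edge of $H$ would induce $F$ with $a_0$ and $a_1$, so $H=\{u\}$. The edge $us_1$ and two non-neighbours of $s_1$ in $A$ would also induce $F$. Hence $s_1$ has at least $r$ neighbours in $A$, and $d(s_1)\ge1+r$.

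**$F=P_3+P_1$.** Let $z\in H$ be adjacent to $s_1$. The induced path $zs_1a_1$ forces $s_1$ to be adjacent to all of $A$. The induced path $a_0s_1a_1$ then forces $s_1$ to be adjacent to all of $H$. Hence $d(s_1)\ge t+r+1$.

**$F=P_4$.** Each $s_j$ is adjacent to all of $H$. Otherwise $H$ has an edge $z'z$ with only $z$ adjacent to $s_j$, and $z'zs_ja_j$ is an induced path. For $j\ge2$, the path $s_1us_ja_j$ is not induced, so $s_1$ is adjacent to $s_j$ or $a_j$. Counting $a_1$ as well gives $d(s_1)\ge t+r$.

**$F=2P_2$.** If $t\ge2$, then $|W_0|\ge2$ by Lemma 4(c), and an edge of $H$ and an edge of $W_0$ induce $F$. So $H=\{u\}$. Choose $s\in S$ with the most neighbours in $A$.

Suppose $s$ is not adjacent to $a_j$, where $j\ge1$. Since $s_j$ is adjacent to $a_j$, the choice of $s$ gives a vertex $a\in A$ adjacent to $s$ but not to $s_j$. The edges $sa$ and $s_ja_j$ do not induce $F$, so $s$ is adjacent to $s_j$. Thus $s$ is adjacent to $u$ and to a vertex of each of the $r$ pairs $\{s_j,a_j\}$, and $d(s)\ge1+r$.

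### (iii) implies (i)

If $F$ is not a linear forest, then it has a cycle of length at most four or is the claw $K_{1,3}$. So it suffices to give two connected graphs without Gallai vertices, one of girth at least five and one claw-free.

The first is the graph $G_0$ of Walther and Voss [9] and Zamfirescu [10]. It is obtained from the Petersen graph by splitting one vertex into three leaves, so its girth is at least five. Recall that the Petersen graph is not Hamiltonian, but becomes Hamiltonian when any one vertex is deleted.

A path in $G_0$ contains at most two leaves, and if it contains two, it misses one of the nine other vertices. So it has at most ten vertices. For each non-leaf $x$, a Hamiltonian cycle of the Petersen graph minus $x$ gives a ten-vertex path in $G_0$. This path misses $x$ and any leaf adjacent to $x$. Hence $G_0$ has no Gallai vertex.

For the second graph we simplify a construction from [6]. Replace every vertex of $G_0$ by a triangle, attaching its incident edges to distinct vertices of that triangle. The result is claw-free, since every vertex has degree at most three and lies in a triangle.

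A path in this graph has an end in each leaf triangle that it meets. If it meets at most one leaf triangle, it meets at most ten triangles. If it meets two, then it visits each triangle at most once, because at most three edges leave a triangle. It then projects to a path of $G_0$, and again meets at most ten triangles. So every path has at most 30 vertices. Each ten-vertex path of $G_0$ lifts to a 30-vertex path, so every triangle is missed by some longest path. ∎

## 5. Proof of Theorem 3

We use the classical fact that any two longest paths in a connected graph meet.

Suppose $G$ is connected, has $\alpha(G)\le4$, and has no Gallai vertex. By Theorem 1 with $k=2$, it has a cut vertex. Choose a cut vertex $c$ and a component $D$ of $G-c$ containing a longest path of $G$, with $|D|$ minimum. Every longest path avoiding $c$ then lies in $D$. Let $P$ be any such path, and use the notation of Section 2 with $u=c$. Note that $H\supseteq V(G)\setminus D$.

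Suppose $r=1$. Then $s_1$ is a cut vertex, and $H$ is a component of $G-s_1$. A longest path avoiding $s_1$ meets $P$, so it lies in another component of $G-s_1$. That component is contained in $D\setminus\{s_1\}$, contrary to the choice of $D$.

By Lemma 4(b), therefore, $r=2$ and $H$ is a clique. Since $c$ is a cut vertex, some vertex of $V(G)\setminus D$ has no neighbour in $D$. It follows that $H=V(G)\setminus D$. Thus $S$ is the set of neighbours of $c$ in $D$, and does not depend on $P$. In particular, every longest path avoiding $c$ contains $S$.

Now fix $P$, and let $Q$ be a longest path avoiding $s_1$. Then $Q$ contains $c$ and meets $P$. The only edges leaving $H$ are $cs_1$ and $cs_2$. So, suitably directed, $Q=Q_1\,c\,s_2\,Q_2$ with $Q_1\subseteq H$ and $Q_2\subseteq D$.

Let $K$ be the component of $G-Q$ containing $s_1$. Lemma 4(b), applied to $Q$ and $K$, gives $|N(K)|\le2$. The set $N(K)$ contains $c$ and the first vertex of $P[s_1,s_2]$ that lies on $Q$. Hence $Q$ misses $W_0$, since otherwise $P[s_1,a_0]$ would supply a third vertex of $N(K)$.

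So $W_0\,s_1\,c\,s_2\,Q_2$ is a path. It is longer than $Q$, because $|W_0|\ge|H|>|Q_1|$ by Lemma 4(c). This is a contradiction. ∎
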